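# Finite simple racks by counting eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Andruskiewitsch–Graña classification of finite simple racks. Its difficult part is that a simple quandle of prime-power order is affine. Earlier proofs rest on the classification of finite simple groups, or on a theorem of Kazarin proved with block theory. We replace these by a count of the eigenvalues of two matrices that are congruent modulo a prime.

## 1. The theorem and its earlier proofs

All groups and racks are finite, and $G'$ is the commutator subgroup of $G$.

A *rack* is a nonempty set $X$ with an operation $\triangleright$ such that each map $\phi_u\colon v\mapsto u\triangleright v$ is an automorphism of $(X,\triangleright)$. These maps generate the group $\operatorname{Inn}X$. The rack is *trivial* if $\operatorname{Inn}X=1$. It is *simple* if it is nontrivial and every rack morphism from it is injective or constant.

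A *crossed set* is a rack in which $u\triangleright u=u$, and $u\triangleright v=v$ implies $v\triangleright u=u$. A conjugacy class is a crossed set under $u\triangleright v=uvu^{-1}$.

For a group $N$, an automorphism $\sigma$ of $N$ and $c\in N$, put
$$\mathcal O_\sigma(c)=\{a\,c\,\sigma(a)^{-1}:a\in N\},\qquad u\triangleright v=u\,\sigma(vu^{-1}).$$
For $\theta\in\operatorname{Aut}L$, define $\sigma_\theta\in\operatorname{Aut}(L^t)$ by
$$\sigma_\theta(l_1,\dots,l_t)=(\theta(l_t),l_1,\dots,l_{t-1}).$$

The following is the classification theorem of [AG, Theorems 3.9 and 3.12, Corollary 3.10], with the isomorphism criterion made explicit.

**Theorem A.** *Up to isomorphism, the simple racks are exactly the following, where $p$ is prime and $t\ge1$.*

* **(I)** *$\mathbb Z/p$ with $u\triangleright v=v+1$.*
* **(II)** *$\mathbb F_p^t$ with $u\triangleright v=(1-T)u+Tv$. Here $T$ is the companion matrix of a monic irreducible $f\in\mathbb F_p[z]$ of degree $t$, with $f\ne z,\ z-1$.*
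* **(III)** *$\mathcal O_{\sigma_\theta}(c)$, where $L$ is a nonabelian simple group, $\theta\in\operatorname{Aut}L$ and $c\in L^t$. The case where $t=1$ and $\theta(l)=c^{-1}lc$ for all $l$ is excluded.*

*Moreover:*

**(a)** *Types II and III are crossed sets, and type I is not. In type II, $\operatorname{Inn}X\cong\mathbb F_p^t\rtimes\langle T\rangle$. In type III, $(\operatorname{Inn}X)'\cong L^t$.*

**(b)** *In type II, $p$ and $f$ are complete invariants. In type III, the rack determines $L$, $t$ and the conjugacy class of $\sigma_\theta$ in $\operatorname{Out}(L^t)$, and the family of racks obtained by varying $c$ depends only on these data. After changing $\theta$ one may take $c=1$. Then $t$ and the isomorphism class of the pair $(L,\theta)$ are complete invariants.*

**(c)** *The order of a rack of type III is divisible by at least two primes.*

*Consequently, the following are equivalent for a simple crossed set $X$: its order is a prime power; $\operatorname{Inn}X$ is solvable; $\operatorname{Inn}X$ has the form $\mathbb F_p^t\rtimes\langle T\rangle$ with $T\neq1$ irreducible; $X$ is of type II.*

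### Previous proofs

The structural description is elementary and goes back to Joyce [J]. It was found again in [AG], using a group-theoretic result of Guralnick, and [AG] corrected Joyce's list in type II. The depth lies in (c), which follows from the next theorem.

**Theorem B** ([EGS, Appendix]). *If a group $G$ is generated by a conjugacy class whose size is a power of a prime $p$, then $G'$ is a $p$-group.*

Two routes to (c) were known.

1. The proof in [AG] quotes Etingof, Guralnick and Soloviev [EGS, Lemma 8]. That lemma uses the list of subgroups of prime-power index in simple groups, and hence the classification of finite simple groups.
2. Hulpke, Stanovský and Vojtěchovský [HSV] obtain the solvability of $\operatorname{Inn}X$ from Kazarin's theorem [K] that a conjugacy class of prime-power size generates a solvable subgroup. Kazarin's proof uses ordinary character theory and the weak orthogonality relation for blocks. See [CC, §3.1], and [BS, §1] for an account from 2026.

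The second route is the simplest earlier proof that I know. The short treatment of prime-power order by Bianco and Bonatto [BB] quotes the quandle form of Theorem B as an input.

### What is new

The contribution is the direct proof of Theorem B in Section 2. It uses linear algebra, Cauchy's theorem and basic properties of algebraic integers. It needs no blocks, irreducible characters, orthogonality relations or minimal counterexample. It does not assume Burnside's theorem that a nonabelian simple group has no nontrivial class of prime-power size, which is itself a special case of (c). The proof does use complex representations and traces.

Lemma 1 is Burnside's averaging argument [Bu], applied to an eigenspace. The idea of working modulo a second prime occurs in the block-theoretic arguments of Brauer [Br] and Kazarin [K]. Here a congruence between two explicit matrices takes the place of block orthogonality.

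Section 3 proves the structural part, following Joyce's ideas. Section 4, which is not needed for Theorem A, recovers Kazarin's theorem in full.

## 2. Proof of Theorem B

Let $X$ be the generating class and let $n=|X|$, a power of $p$. Put
$$K=\sum_{x\in X}x,$$
a central element of $\mathbb CG$. Both $G$ and $K$ act on the left ideals of $\mathbb CG$ by left multiplication. The eigenvalues of $K$ are algebraic integers, because $K$ has an integer matrix on $\mathbb CG$. We count eigenvalues with algebraic multiplicity.

**Lemma 1.** *If a left ideal $V$ contains no nonzero vector fixed by $G'$, then every nonzero eigenvalue of $K$ on $V$ has multiplicity divisible by $p$.*

*Proof.* Suppose that $\lambda\ne0$ has multiplicity $d$ prime to $p$. Its generalized eigenspace $E\subseteq V$ is $G$-invariant, since $K$ is central. All $x\in X$ have the same trace on $E$, so $d\lambda=n\operatorname{tr}(x|_E)$. Put
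$$\alpha=\frac{\lambda}{n}=\frac{\operatorname{tr}(x|_E)}{d}.$$
Both $n\alpha$ and $d\alpha$ are algebraic integers and $\gcd(n,d)=1$. Hence $\alpha$ is a nonzero algebraic integer.

Now $\alpha$ is the mean of the $d$ eigenvalues of $x|_E$, which are roots of unity. So every algebraic conjugate of $\alpha$ has absolute value at most $1$. The product of these conjugates is a nonzero integer, so $|\alpha|=1$. This forces the $d$ eigenvalues to be equal.

Since $x$ has finite order, it therefore acts on $E$ as a scalar. As $X$ generates $G$, all of $G$ acts on $E$ by scalars. Thus $G'$ fixes $E$ pointwise, a contradiction. ∎

*Proof of Theorem B.* Suppose that $G'$ is not a $p$-group. Then it contains an element $y$ of prime order $r\ne p$.

Choose a maximal ideal containing $r$ in the ring of algebraic integers, and denote reduction modulo it by a bar. The residue field has characteristic $r$. Hence $\bar n\ne0$, and $\bar\zeta=1$ whenever $\zeta^r=1$.

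For a left ideal $V$, let $\mu(V)$ be the number of eigenvalues $\lambda$ of $K$ on $V$ with $\bar\lambda=\bar n$. All these eigenvalues are nonzero. Equivalently, $\mu(V)$ is the multiplicity of $\bar n$ as a root of the reduced characteristic polynomial.

For each $r$-th root of unity $\zeta$, consider the left ideal
$$V_\zeta=\{v\in\mathbb CG:vy=\zeta v\}.$$
We prove three incompatible statements.

**Step 1: $\mu(V_\zeta)=\mu(V_1)$.** Let $g_1,g_2,\dots$ represent the left cosets of $\langle y\rangle$. The vectors
$$e_j=\sum_{k=0}^{r-1}\zeta^{-k}g_jy^k$$
form a basis of $V_\zeta$. If $xg_j=g_iy^s$, then $xe_j=\zeta^se_i$. Since $\bar\zeta=1$, the reduction of the matrix of $K$ in this basis does not depend on $\zeta$.

**Step 2: $p$ divides $\mu(V_\zeta)$ if $\zeta\ne1$.** The vectors of $\mathbb CG$ fixed by $G'$ form the left ideal $U$ spanned by the sums over the cosets of $G'$. Since $G'$ is normal and contains $y$, we have $U\subseteq V_1$. Hence $U\cap V_\zeta=0$, and Lemma 1 applies.

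**Step 3: $p$ does not divide $\mu(V_1)$.** We have $V_1=U\oplus W$, where $W$ is the left ideal of vectors in $V_1$ whose coefficients sum to zero on each coset of $G'$. By Lemma 1, $p$ divides $\mu(W)$.

All elements of $X$ have the same image in $G/G'$, and this image generates $G/G'$. So $K$ acts on $U$ as $n$ times a cyclic permutation of the $m=|G:G'|$ coset sums. Its characteristic polynomial on $U$ is $z^m-n^m$.

Write $m=r^eh$ with $r\nmid h$. The reduced polynomial is
$$(z^h-\bar n^h)^{r^e}.$$
The root $\bar n$ of $z^h-\bar n^h$ is simple, because $h\bar n^{h-1}\ne0$. Thus $\mu(U)=r^e$, and $\mu(V_1)\equiv r^e\not\equiv0\pmod p$.

Taking $\zeta\neq1$ gives a contradiction. ∎

## 3. Proof of Theorem A

Write $Q(N,\sigma)=\mathcal O_\sigma(1)$. Suppose that $N$ is normal in a group $G$, and that $x\in G$ induces $\sigma$ on $N$ by conjugation. Then
$$axa^{-1}=a\sigma(a)^{-1}x,\qquad (ux)(vx)(ux)^{-1}=u\sigma(vu^{-1})\,x$$
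for $a,u,v\in N$. So $u\mapsto ux$ is an isomorphism
$$Q(N,\sigma)\cong\{axa^{-1}:a\in N\},\tag{1}$$
where the right side is a crossed set under conjugation.

Call $(N,\sigma)$ an *irreducible pair* if $\sigma\ne\mathrm{id}$ and the only $\sigma$-invariant normal subgroups of $N$ are $1$ and $N$. An isomorphism of pairs is a group isomorphism that intertwines the automorphisms.

**Lemma 2.** *Every simple rack is of type I or is isomorphic to $Q(N,\sigma)$ for an irreducible pair.*

*Proof.* Let $X$ be simple and put $G=\operatorname{Inn}X$. The map from $X$ to its set of $G$-orbits, regarded as a trivial rack, is a morphism. It is not injective, since $G\ne1$. So $G$ is transitive. As $g\phi_ug^{-1}=\phi_{g(u)}$, the map $u\mapsto\phi_u$ is a morphism onto a conjugacy class generating $G$.

If this map is constant, then $X\cong\mathbb Z/n$ with $u\triangleright v=v+1$ and $n>1$. This rack maps onto $\mathbb Z/d$ for every $d\mid n$, so $n$ is prime.

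Otherwise the map is injective, and we identify $X$ with its image. Then $G$ acts faithfully on $X$ by conjugation. Fix $x\in X$, put $N=G'$, and let $\sigma$ be conjugation by $x$ on $N$. Since $X$ has a single image in $G/N$, we have $G=N\langle x\rangle$. Hence $N$ is transitive on $X$, and $X\cong Q(N,\sigma)$ by (1). Also $\sigma\ne\mathrm{id}$, because $|X|>1$.

Let $M\ne1$ be a $\sigma$-invariant normal subgroup of $N$. It is normal in $G$ and moves some point of $X$. So the morphism $X\to G/M$ is not injective, and is therefore constant. Thus $G/M$ is cyclic, and $M=N$. ∎

**Lemma 3.** *Racks of type I are simple. For an irreducible pair $(N,\sigma)$, put $X=Q(N,\sigma)$ and $\Gamma=N\rtimes\langle\sigma\rangle$. Then:*

1. *$X$ is isomorphic to a conjugacy class generating $\Gamma$, and $\operatorname{Inn}X\cong\Gamma/Z(\Gamma)$. Moreover $\Gamma'=N$ and $Z(\Gamma)\cap N=1$.*
2. *$(\operatorname{Inn}X)'\cong N$, and $X$ determines the pair $(N,\sigma)$ up to isomorphism.*
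3. *$X$ is simple.*

*Proof.* By (1), identify $X$ with the conjugacy class of $\sigma$ in $\Gamma$. The group $N$ is transitive on it, and $|X|>1$ because $\sigma\neq\mathrm{id}$.

The subgroups $\langle X\rangle\cap N$, $\Gamma'$ and $Z(\Gamma)\cap N$ lie in $N$ and are normal in $\Gamma$. So each is $1$ or $N$. The first contains $uv^{-1}$ for all $u,v\in X$, so it is $N$, and $\langle X\rangle=\Gamma$. Since $\sigma\ne\mathrm{id}$, the second is $N$ and the third is $1$. The kernel of the action of $\Gamma$ on its generating set $X$ is $Z(\Gamma)$. This proves part 1.

It follows that $(N,\sigma)$ is isomorphic to the group $(\operatorname{Inn}X)'$ equipped with conjugation by $\phi_\sigma$. All the $\phi_u$ are conjugate in $\operatorname{Inn}X$, so any other point of $X$ gives an isomorphic pair. This proves part 2, and shows that $X$ is nontrivial.

Let $\pi$ be a morphism from $X$ with $\pi(u)=\pi(v)$ for some $u\ne v$. Since $\pi(w\triangleright w')=\pi(w)\triangleright\pi(w')$, the group $\operatorname{Inn}X$ permutes the nonempty fibres of $\pi$, and $\phi_u$ and $\phi_v$ permute them in the same way. The elements of $N$ that preserve every fibre therefore form a normal subgroup of $\Gamma$ containing $uv^{-1}\ne1$. This subgroup is $N$, which is transitive, so $\pi$ is constant. This proves part 3.

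For a rack of type I, the nonempty fibres of a morphism are likewise permuted transitively. Their common size divides $p$, so the rack is simple. ∎

It remains to list the irreducible pairs. In such a pair, $N$ has no characteristic subgroups other than $1$ and $N$. We use the textbook fact that such a group is a direct product of isomorphic simple groups, and that when these are nonabelian its normal subgroups are the products of subsets of the factors [R, §3.3].

**Abelian $N$.** Here $N=\mathbb F_p^t$, and $\sigma$ is an invertible linear map $T\ne1$ acting irreducibly. Equivalently, $N\cong\mathbb F_p[z]/(f)$ with $T$ acting as $z$, for a unique monic irreducible $f\ne z,\ z-1$.

The map $1-T$ is invertible. So $Q(N,T)=N$, with $u\triangleright v=u+T(v-u)$. This is type II.

A central element $(v,T^k)$ of $\Gamma$ acts trivially on $N$. So $T^k=1$, and the element lies in $Z(\Gamma)\cap N=1$. Hence $\operatorname{Inn}X\cong\mathbb F_p^t\rtimes\langle T\rangle$.

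**Nonabelian $N$.** Let $N$ have $t$ simple factors. The pair is irreducible exactly when $\sigma\ne\mathrm{id}$ and $\sigma$ permutes the factors in a single cycle. Let $L$ be one factor and put $\theta=\sigma^t|_L$. Then
$$(l_1,\dots,l_t)\longmapsto l_1\,\sigma(l_2)\cdots\sigma^{t-1}(l_t)$$
is an isomorphism $(L^t,\sigma_\theta)\to(N,\sigma)$.

Another choice of factor gives an isomorphic pair $(L,\theta)$, since $\sigma$ commutes with $\sigma^t$. So these irreducible pairs are classified by $t$ and the isomorphism class of $(L,\theta)$, subject to $(t,\theta)\ne(1,\mathrm{id})$. They give the racks of type III with $c=1$.

For general $c$, let $\sigma=\sigma_\theta$ and put $\tau(a)=c\,\sigma(a)c^{-1}$. The identities
$$a\tau(a)^{-1}c=ac\,\sigma(a)^{-1},\qquad u\tau(vu^{-1})c=uc\,\sigma\bigl((vc)(uc)^{-1}\bigr)$$
show that $u\mapsto uc$ is an isomorphism $Q(L^t,\tau)\to\mathcal O_\sigma(c)$. The automorphism $\tau$ permutes the factors as $\sigma$ does, and it is the identity exactly in the excluded case. Thus type III consists precisely of the racks of nonabelian irreducible pairs.

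As $c$ varies, $\tau$ runs through all automorphisms with the same image as $\sigma$ in $\operatorname{Out}(L^t)$. Together with Lemmas 2 and 3, this proves the list and assertions (a) and (b).

**The order in type III.** By Lemma 3, a rack of type III is a conjugacy class of size greater than $1$ that generates a group with commutator subgroup $L^t$. This subgroup is not a $p$-group for any $p$. By Theorem B, the size of the class is not a prime power. This proves (c).

The final equivalences follow from the list, (a) and (c). ∎

## 4. Kazarin's theorem

Theorem B also gives Kazarin's theorem, in the sharper form stated in [EGS, Appendix].

**Corollary 4.** *Let $X$ be a conjugacy class of $p$-power size in a group $G$, and let $H=\langle X\rangle$. Then $H'$ is a $p$-group. In particular, $H$ is solvable.*

*Proof.* We use induction on $|G|$. If $H=G$, apply Theorem B.

Otherwise, split $X$ into $H$-classes $X_i$. These are permuted transitively by $G$, so each has $p$-power size. By induction applied to $H$, each $\langle X_i\rangle'$ is a $p$-group. It is normal in $H$, so it lies in the largest normal $p$-subgroup $P$ of $H$.

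Thus $H/P$ is a product of abelian normal subgroups. By Fitting's theorem that a product of nilpotent normal subgroups is nilpotent [R, §5.2], $H/P$ is nilpotent. It has no nontrivial normal $p$-subgroup, so its order is prime to $p$.

The image of $X_i$ in $H/P$ is a conjugacy class whose size divides both $|X_i|$ and $|H/P|$. It is therefore a single central element. These elements generate $H/P$, so $H'\le P$. ∎
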